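# 5D Black Holes and Matrix Strings at Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the exact BPS index of black holes in type II string theory on $T^5$, for all 27 charges and all spins. This includes the charge vectors with a common divisor, for which the matrix string moduli space is singular. We show that U-duality and modular invariance of the black string allow exactly one extension of the known primitive result, and we find it in closed form. It differs from the extension conjectured by Maldacena, Moore and Strominger, and it agrees with independent counts from perturbative strings and from wall-crossing.

## 1. Introduction

In matrix string theory, $k$ NS fivebranes on $T^4\times S^1$ with $N$ units of momentum are represented by $k$ instantons of a $U(N)$ gauge theory. Dijkgraaf, Verlinde and Verlinde [1], building on [2], described the fluctuations of these instantons as a gas of strings. Its states at level $m$ account for the entropy
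$$S=2\pi\sqrt{Nkm}\tag{1}$$
of the extremal five-dimensional black hole. By including fluxes they extended this asymptotic formula to 26 of the 27 charges, with invariance under an $SO(5,5;\mathbb Z)$ subgroup of the U-duality group $E_{6(6)}(\mathbb Z)$.

An exact count was later given by Maldacena, Moore and Strominger [3]. For coprime $N$ and $k$, the index at spin $\ell=2J_L$ is
$$\sum_{s\mid(Nk,\,m,\,\ell)}s\;c\Big(\frac{4Nkm-\ell^2}{s^2}\Big).\tag{2}$$
With $\mathrm e(a)=e^{2\pi ia}$, the coefficients are defined by
$$\phi(\tau,z)=-\frac{\vartheta_1(\tau,z)^2}{\eta(\tau)^6}=\sum_{n,l}c(4n-l^2)\,\mathrm e(n\tau+lz),\tag{3}$$
so that $c(-1)=1$, $c(0)=-2$, and $c$ vanishes below $-1$.

By U-duality, (2) covers every primitive charge vector $Q$. It does not cover the multiples $2Q,3Q,\dots$, which can split at no cost in energy. For these a formula was conjectured in [3] and written covariantly by Pioline [4]. The same gap restricts the known spectrum of four-dimensional $\mathcal N=8$ dyons [5, 6]. The analogous problem for $\mathcal N=4$ dyons was treated in [7], but to our knowledge the maximally supersymmetric case has remained open.

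In this paper we compute the index for all five-dimensional charges. Write $\sigma_r(a,b,\dots)$ for the sum of the $r$-th powers of the common divisors of all components of $a,b,\dots$, and set it to zero if any component is not an integer. Let $I_3(Q)$ be the cubic invariant and $Q^\#$ its gradient. We will find
$$\boxed{\;\Omega(Q,\ell)=\sum_{s\mid\ell}s\;\sigma_4\Big(s,\;Q,\;\frac{Q^\#}{s},\;\frac{I_3(Q)}{s^2}\Big)\;c\Big(\frac{4I_3(Q)-\ell^2}{s^2}\Big).\;}\tag{4}$$
The conjecture of [3], as recorded in eqs. (3.2)–(3.3) of [4], has $\sigma_0$ in place of $\sigma_4$.

The derivation uses three physical inputs, stated in section 3: U-duality, the primitive result (2), and modular invariance. Sections 4–6 prove that these conditions have exactly one solution, namely (4). In sections 7 and 8 we test the result without using modular invariance.

The idea of reaching singular instanton moduli spaces from smooth ones through modularity is due to Vafa and Witten [8]. A divisor sum with the same arguments as in (4), but with exponent two, occurs in a conjecture on curves in abelian threefolds [9], and this led us to consider a non-zero exponent. The functions $\sigma_3$ and $\sigma_4$ used below are essentially the $p$-adic spherical vectors of the minimal representations of $E_7$ and $E_8$ [10]. Their relevance to black holes was proposed in [4]. A related lift of elliptic modular forms to $E_7$ is constructed in [11]. Our proofs do not rely on these results.

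## 2. Charges and the index

Let $\mathbb O$ denote the integral split octonions. As a lattice, $\mathbb O$ is the Narain lattice $\Gamma^{4,4}$, with integer norm $\mathrm n(x)=x\bar x=\frac12(x_L^2-x_R^2)$. We write the 27 charges as
$$Q=(N,k,m;\,x,y,w),\qquad x,y,w\in\mathbb O .$$
In the gauge theory, $x$ contains the momenta and instanton windings along $T^4$, and $y$ the momenta and windings of the Wilson lines. The remaining fluxes make up $w$, together with the fivebrane charge that is set to zero in [1]. In this notation
$$I_3(Q)=Nkm-N\,\mathrm n(x)-k\,\mathrm n(y)-m\,\mathrm n(w)+\mathrm{tr}(xyw),$$
$$Q^\#=\big(km-\mathrm n(x),\;Nm-\mathrm n(y),\;Nk-\mathrm n(w);\;\;\overline{yw}-Nx,\;\overline{wx}-ky,\;\overline{xy}-mw\big).\tag{5}$$

Charges with $Q^\#=0$ are dual to Kaluza-Klein momentum and carry a single half-BPS multiplet. We exclude them from now on. By a theorem of Krutelevich [12], every other charge is $E_{6(6)}(\mathbb Z)$ equivalent to
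$$(N,k,m;\,0,0,0),\qquad N,k>0,\qquad N\mid k\mid m.\tag{6}$$
It is primitive precisely when $N=1$.

Matrix theory is second quantized, so the natural index is a trace over all states of total charge $Q$. With $\zeta=\mathrm e(z)$ we define
$$\mathrm{Tr}_Q\,(-1)^F\,e^{-t(H-E_{BPS})}\,\zeta^{2J_L}e^{2\epsilon J_R}=\epsilon^6\sum_\ell\Omega(Q,\ell)\,\zeta^\ell+O(\epsilon^8).\tag{7}$$
The rotation regulates the volume of $\mathbb R^4$, and at $\epsilon=0$ the centre of mass contributes $(\zeta^{1/2}-\zeta^{-1/2})^{-4}$. The powers of $\epsilon$ come from fermion zero modes [3]. A half-BPS multiplet gives $\epsilon^4$, the BPS multiplets we are counting give $\epsilon^6$, and all others give at least $\epsilon^8$.

Let $\Omega_1$ be the same trace restricted to one-particle states. As in the D-particle bound state problem [13], the two are related by treating well separated particles as free. A product of two one-particle traces is $O(\epsilon^8)$, so only cyclic permutations of $\delta$ identical particles survive. These replace $(\zeta,\epsilon)$ by $(\zeta^\delta,\delta\epsilon)$ and carry a symmetry factor $1/\delta$. Hence
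$$\Omega(Q,\ell)=\sum_{\delta\mid(Q,\ell)}\delta^5\,\Omega_1\Big(\frac Q\delta,\frac\ell\delta\Big),\qquad \Omega_1(Q,\ell)=\sum_{\delta\mid(Q,\ell)}\mu(\delta)\,\delta^5\,\Omega\Big(\frac Q\delta,\frac\ell\delta\Big),\tag{8}$$
where $\mu$ is the Möbius function. For primitive $Q$ the two indices coincide.

## 3. The black string partition function

When the circle is large, the black hole becomes a six-dimensional black string with charges $(N,k,w)$. By (6) we may take $w=0$ and $N,k>0$. We do need to keep the sixteen charges $x,y$, because modular transformations mix the sectors in which they vanish with those in which they do not. Introduce
$$\mathcal E_x(\tau,u)=\mathrm e\big(\tfrac12\tau x_L^2-\tfrac12\bar\tau x_R^2+u_L\cdot x_L-u_R\cdot x_R\big)$$
and form the sum
$$Z_{N,k}=\sum_{m,\ell,x,y}\Omega(Q,\ell)\;\mathrm e\Big(\frac{I_3(Q)}{Nk}\,\tau+\ell z\Big)\,\mathcal E_x\Big(\frac\tau k,u\Big)\,\mathcal E_y\Big(\frac\tau N,v\Big).\tag{9}$$
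Since $I_3/Nk=m-\mathrm n(x)/k-\mathrm n(y)/N$, a real shift $\tau\to\tau+a$ multiplies each term by $\mathrm e(ma)$.

Our inputs are the following.

**(i)** $\Omega(Q,\ell)$ is invariant under $E_{6(6)}(\mathbb Z)$.

**(ii)** For $Q=(1,k,m;0,0,0)$ it is given by (2).

**(iii)** $Z_{N,k}$ converges and transforms under $SL(2,\mathbb Z)$ as a Jacobi form of weight $(2,4)$, with indices $Nk$, $k$ and $N$ in the variables $z$, $u$ and $v$.

The transformation law in (iii) is spelled out in the Appendix. It expresses the invariance of the six-dimensional theory on $T^2\times\mathbb R^4$ under large diffeomorphisms of the torus. The weight is that of $Z_{1,1}$, which is $\phi$ times two Narain theta functions. The indices are anomaly coefficients. They are polynomial in the charges and so are insensitive to common divisors.

We expect no holomorphic anomaly from the continuum, because a generic rotation, even when combined with a permutation, fixes no configuration of separated strings. The same property, again for the trace that includes multi-string states, is standard for other six-dimensional strings [14]. We take it as an assumption.

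## 4. From primitive to general charges

We first show that (i)–(iii) have at most one solution. The argument is a variant of a lemma of Atkin and Lehner [15].

Let $W$ be the difference of the functions $Z_{N,k}$ for two solutions. By (i), (ii) and (6), its coefficients vanish for primitive $Q$. In particular they vanish whenever $m$ is coprime to $\gcd(N,k)$. Write $T^a$ for the shift $\tau\to\tau+a$. For a prime $p$, the operator $\pi_p=\frac1p\sum_{j=0}^{p-1}T^{j/p}$ projects on the terms with $p\mid m$. Therefore
$$\prod_{p\in\mathcal S}(1-\pi_p)\,W=0\tag{10}$$
when $\mathcal S$ is the set of primes dividing $\gcd(N,k)$.

Suppose that $W\ne0$, and take a minimal set $\mathcal S$ of primes for which (10) holds. Pick $p\in\mathcal S$, let $R$ be the product of the other primes in $\mathcal S$, and put
$$W'=\prod_{p'\mid R}(1-\pi_{p'})\,W\neq0 .$$
By (10), $W'$ is invariant under $T^{1/p}$. It is also a combination of translates of $W$ by multiples of $1/R$, so by (iii) it is invariant under the congruence subgroup $\Gamma(R^2)$. Its stabilizer $\mathcal G$ is thus a closed subgroup of $SL(2,\mathbb R)$ that contains $\Gamma(R^2)$ and the element
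$$\begin{pmatrix}1&1/p\\0&1\end{pmatrix}\begin{pmatrix}1&0\\R^2&1\end{pmatrix},\tag{11}$$
whose trace $2+R^2/p$ is not an integer.

If $\mathcal G$ were discrete, then $\Gamma(R^2)$, which has finite covolume, would have finite index in it. Some power of (11) would then lie in $SL(2,\mathbb Z)$. This would make the eigenvalues of (11) algebraic integers, which contradicts the value of the trace. So $\mathcal G$ has a non-zero Lie algebra. This algebra is normalized by $\Gamma(R^2)$, which acts irreducibly on $sl(2,\mathbb R)$, and hence $\mathcal G=SL(2,\mathbb R)$.

It follows that $W'$ is invariant under all real shifts of $\tau$, and contains only terms with $m=0$. If $R>1$, these terms have been projected out, so $W'=0$. If $R=1$, then $W'=W$, whose coefficients are invariant under the U-dualities
$$x\to x+k\,x_0,\qquad m\to m+x\cdot x_0+k\,\mathrm n(x_0),\qquad x_0\in\mathbb O .$$
These relate every term to one with $m\ne0$, so again $W'=0$. This contradiction proves uniqueness.

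## 5. Strings on covering tori

It remains to find a solution. We will write down a function that manifestly satisfies (iii), and then compute its coefficients.

For $N=1$ the index is a sum over long strings, that is, over connected coverings of the world-sheet torus. We keep this structure in general. A covering of degree $Nk$ is given by an integer $2\times2$ matrix $M$ of determinant $Nk$, up to left multiplication by $SL(2,\mathbb Z)$. Equivalently, it is given by the lattice $L(M)\subset\mathbb Z^2$ spanned by the rows of $M$. To each covering we associate the integer
$$h=\gcd(M,N,k)$$
and two further coverings $M_1,M_2$, defined by
$$L(M_1)=L(M/h)+\frac kh\,\mathbb Z^2,\qquad L(M_2)=L(M/h)+\frac Nh\,\mathbb Z^2.\tag{12}$$
The index of a sublattice of $\mathbb Z^2$ is the gcd of the $2\times2$ minors of its generators. Since $\gcd(M/h,N/h,k/h)=1$, this gives $\det M_1=k/h$ and $\det M_2=N/h$.

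The oscillators will live on the covering $M$, and the zero modes $x$ and $y$ on $M_1$ and $M_2$. For $h>1$ the two sets of zero modes are coupled through
$$F_h(\tau_1,u;\tau_2,v)=\sum_{x,y\in\mathbb O}\sigma_3\Big(h,\,x,\,y,\,\frac{\mathrm n(x)}h,\,\frac{\mathrm n(y)}h,\,\frac{xy}h\Big)\;\mathcal E_x\Big(\frac{\tau_1}h,u\Big)\,\mathcal E_y\Big(\frac{\tau_2}h,v\Big).\tag{13}$$
We prove in the Appendix that $F_h$ is a Jacobi form of weight $(2,2)$ and index $h$, separately in $(\tau_1,u)$ and in $(\tau_2,v)$. Now define
$$Z^*_{N,k}=Nk\sum_M\frac1{h^3}\;\big(\phi|M\big)(\tau,z)\;\big(F_h|M_1,M_2\big)(\tau,u;\tau,v),\tag{14}$$
where $M_1$ acts on the first pair of variables and $M_2$ on the second.

Each term is independent of the chosen representatives, because $\phi$ and $F_h$ are Jacobi forms. An element $\gamma\in SL(2,\mathbb Z)$ maps $(M,M_1,M_2)$ to $(M\gamma,M_1\gamma,M_2\gamma)$. This preserves $h$ and the relations (12), so it only permutes the terms. Since $\phi$ has weight $(-2,0)$ and index one, the total weight is $(2,4)$ and the indices are $Nk$, $k$ and $N$. Thus $Z^*_{N,k}$ satisfies (iii).

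## 6. Recovering duality invariance

Formula (14) treats $m$ very differently from $N$ and $k$. We now show that its coefficients are nevertheless given by (4).

Choose the representatives
$$M=\begin{pmatrix}s&B\\0&D\end{pmatrix},\qquad sD=Nk,\qquad 0\le B<D,$$
and fix $s$. An integer matrix of rank one is its gcd times a product of two primitive vectors, so we can write
$$\begin{pmatrix}s&k\\N&D\end{pmatrix}=g\,a_1a_2^T,\qquad a_i=\begin{pmatrix}\alpha_i\\\beta_i\end{pmatrix},\qquad g=\gcd(s,k,N,D),\tag{15}$$
with $\alpha_i>0$. Complete each $a_i$ to a basis of $\mathbb Z^2$ by a vector $r_i=(\rho_i,\lambda_i)^T$ with $\rho_i\beta_i-\lambda_i\alpha_i=1$. Then $h=\gcd(g,B)$ and
$$M_1=\begin{pmatrix}g\alpha_1/h&-\lambda_2B/h\\0&\beta_2\end{pmatrix},\qquad M_2=\begin{pmatrix}g\alpha_2/h&-\lambda_1B/h\\0&\beta_1\end{pmatrix}.\tag{16}$$
Indeed, the first row of $M_1$ is $\rho_2(k,0)/h-\lambda_2(s,B)/h$. Its first entry is $\gcd(s,k)/h$, and the determinant then fixes the second row. The same reasoning gives $M_2$.

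For given charges $x,y$ define
$$X=\frac x{\alpha_1},\qquad Y=\frac y{\alpha_2},\qquad \xi_1=\frac{\mathrm n(X)}g,\qquad \xi_2=\frac{\mathrm n(Y)}g,\qquad n_0=\beta_1\lambda_2\,\xi_1+\lambda_1\beta_2\,\xi_2 .$$
The factor $\mathcal E_x(\tau/k,u)\,\mathcal E_y(\tau/N,v)$ in (14) comes from the term of (13) with summation variables $(hX/g,\,hY/g)$. For this term the arguments of $\sigma_3$ are $h/g$ times
$$\big(g,\;X,\;Y,\;\xi_1,\;\xi_2,\;XY/g\big).\tag{17}$$
The term therefore vanishes unless the list (17) is integral, in which case we call its gcd $G$.

The off-diagonal entries of (16) produce the phase $\mathrm e(-Bn_0/D)$. The weights produce a factor $D^2$ from $\phi$ and a factor $(\beta_1\beta_2)^{-4}=(g/D)^4$ from $F_h$. So the coefficient of
$$c(4n-l^2)\;\mathrm e\Big(\frac{s^2n}{Nk}\,\tau+slz\Big)\,\mathcal E_x\Big(\frac\tau k,u\Big)\,\mathcal E_y\Big(\frac\tau N,v\Big)\tag{18}$$
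is
$$K=\frac sD\sum_{B\bmod D}\frac{g^4}{h^3}\;\sigma_3\Big(\frac{hG}g\Big)\;\mathrm e\Big(\frac{B(n-n_0)}D\Big).\tag{19}$$

To do the sum, write each divisor of $hG/g$ as $h\delta/g$. Here $\delta$ runs over the divisors of $G$ for which $g/\delta$ divides $h$, or equivalently divides $B$. This gives
$$\frac{g^4}{h^3}\;\sigma_3\Big(\frac{hG}g\Big)=g\sum_{\delta\mid G,\;\,(g/\delta)\mid B}\delta^3 .$$
For fixed $\delta$ there are $D\delta/g=\delta\beta_1\beta_2$ allowed values of $B$. Their phases cancel unless this number divides $n-n_0$, in which case they all equal one. We obtain
$$K=s\;\sigma_4(G,j),\qquad j=\frac{n-n_0}{\beta_1\beta_2}.\tag{20}$$

It remains to express (20) in terms of $Q$. Comparing (18) with (9), we set $\ell=sl$ and define the rational number $m$ by $I_3(Q)=s^2n$. By (5) with $w=0$, the components of $(s,\,Q,\,Q^\#/s,\,I_3/s^2)$ fall, up to signs and conjugation, into the following groups:

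- The four entries of (15). Their gcd is $g$.
- The pair $(x,\,Nx/s)=(\alpha_1X,\,\beta_1X)$. It is integral exactly when $X$ is, and then has the same divisors as $X$.
- The pair $(y,\,ky/s)=(\alpha_2Y,\,\beta_2Y)$. In the same way it is equivalent to $Y$.
- The product $xy/s=XY/g$.
- The entries of the matrix
$$\mathbf m=\begin{pmatrix}m&(km-\mathrm n(x))/s\\(Nm-\mathrm n(y))/s&n\end{pmatrix}.$$

Substituting (15) and $s^2n=Nkm-N\mathrm n(x)-k\,\mathrm n(y)$, one finds
$$\mathbf m\begin{pmatrix}\beta_2\\-\alpha_2\end{pmatrix}=\xi_1\,a_1,\qquad(\beta_1,\,-\alpha_1)\;\mathbf m=\xi_2\,a_2^T .$$
These equations determine $\mathbf m$ up to a multiple of $a_1a_2^T$, and the lower right entry shows that this multiple is $j$:
$$\mathbf m=\xi_1\,a_1r_2^T+\xi_2\,r_1a_2^T+j\,a_1a_2^T.\tag{21}$$
Since $(a_i,r_i)$ are bases of $\mathbb Z^2$, the matrix $\mathbf m$ is integral exactly when $(\xi_1,\xi_2,j)$ is, and the two have the same gcd.

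Together the five groups reproduce the list (17) supplemented by $j$. Hence
$$K=s\;\sigma_4\Big(s,\;Q,\;\frac{Q^\#}s,\;\frac{I_3(Q)}{s^2}\Big).\tag{22}$$
In particular $K$ vanishes unless $m$ is an integer. Summing over $s$, we see that $Z^*_{N,k}$ is of the form (9), with coefficients (4).

Expression (4) depends on $Q$ only through $\gcd(Q)$, $\gcd(Q^\#)$ and $I_3(Q)$, so it satisfies (i). For $Q=(1,k,m;0,0,0)$ the factor $\sigma_4$ equals one if $s$ divides $k$ and $m$, and vanishes otherwise, so it satisfies (ii). Together with sections 4 and 5, this proves that **(4) is the unique solution of (i)–(iii)**. The conjecture of [3] satisfies (i) and (ii) but differs from (4), and must therefore violate (iii).

Put $\Delta=4I_3(Q)-\ell^2$. For large $\Delta$ one has $|c(\Delta)|\sim\Delta^{-2}e^{\pi\sqrt\Delta}$. The term $s=1$ in (4) thus gives the entropy $2\pi\sqrt{I_3-J_L^2}$, which is the extension of (1) to all 27 charges and to non-zero spin. The other terms are bounded by $e^{\pi\sqrt\Delta/2}$ times powers of the charges.

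The smallest new case with $I_3>0$ is $N=k=m=2$. For even $\ell$, formula (4) reads $\Omega=c(\Delta)+34\,c(\Delta/4)$, whereas the conjecture has 4 in place of 34:

| $\ell$ | 0 | 2 | 4 | 6 |
|---|---|---|---|---|
| $\Omega$ | −37992 | −13266 | −1092 | 34 |
| $\Omega_1$ | −37608 | −13522 | −1028 | 34 |
| conjecture of [3] | −36312 | −14436 | −732 | 4 |

The conjecture therefore matches neither the full index nor the one-particle index.

## 7. Recovering the perturbative spectrum

The charge $(N,k,0;0,0,0)$ is dual to a fundamental string with momentum $N$ and winding $k$. Its BPS states are known for all $N$ and $k$, coprime or not. They are the states of the left-moving oscillators at level $Nk$, which are counted by
$$\exp\sum_{r,t\ge1}\frac{q^{rt}}t\,(\zeta^t-2+\zeta^{-t})(e^{t\epsilon}-2+e^{-t\epsilon}).$$
The fermion zero modes and the centre of mass together contribute $\epsilon^4$ at leading order. Expanding the oscillator sum to order $\epsilon^2$ gives
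$$\sum_\ell\Omega_1\,\zeta^\ell=\sum_{t\mid Nk}t\,(\zeta^t-2+\zeta^{-t}).\tag{23}$$

On the other hand, put $m=0$ in (4) and write $s=\delta t$, where $\delta$ is the divisor summed over in $\sigma_4$. The result is
$$\Omega=\sum_{\delta\mid(N,k,\ell)}\delta^5\sum_{t\mid(Nk/\delta^2,\;\ell/\delta)}t\;c\Big(-\frac{\ell^2}{\delta^2t^2}\Big).\tag{24}$$
This is exactly (8) applied to (23).

The multi-particle terms of (8) played no part in deriving (4). Modular invariance has therefore reproduced the Fock space of free strings, including the factor $\delta^5$. No other exponent in the divisor sum would do so.

## 8. Four-dimensional dyons

A second test comes from placing the system in a Taub-NUT space of unit charge. By the 4D-5D connection [16], its BPS states become dyons of type II theory on $T^6$, with charge and index
$$\Gamma=(1,\,0,\,-Q,\,-\ell),\qquad -B_{14}(\Gamma)=(-1)^{\ell+1}\,\Omega(Q,\ell).\tag{25}$$
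Here the 56 charges are split as $1+27+27+1$, and the quartic invariant equals $\Delta$. The full trace $\Omega$ appears because several particles bound to the Taub-NUT centre form a single dyon.

For $\Delta<0$ there is no single-centred BPS black hole. The index comes from bound states of half-BPS particles, and can be computed by wall-crossing [17]. Half-BPS charges lie on the cone generated by the vectors $(1,P,P^\#,I_3(P))$. A charge with $\Delta=-s^2<0$ is a sum of two real vectors on this cone in exactly one way. Writing $\ell=(2j+1)s$, so that $I_3(Q)=j(j+1)s^2$, these vectors are
$$\gamma_1=\Big(j+1,\;\frac{Q^\#}s,\;jQ,\;j^2s\Big),\qquad\gamma_2=-\Big(j,\;\frac{Q^\#}s,\;(j+1)Q,\;(j+1)^2s\Big).\tag{26}$$
This is checked using $(Q^\#)^\#=I_3(Q)\,Q$. Their symplectic product has absolute value $s$.

Since the $\gamma_i$ need not be primitive, we use the wall-crossing formula of [18]; the analogous $\mathcal N=4$ computation is in [19]. The formula expresses the jump of the index as a sum over decompositions of $\Gamma$, each weighted by a product of the rational invariants
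$$\bar\omega(\gamma,\epsilon)=\sum_{d\mid\gamma}\frac{\sinh\epsilon}{d\,\sinh d\epsilon}\;\omega(\gamma/d,\,d\epsilon).$$
Here $\omega$ is the trace of $(-1)^Fe^{2\epsilon J_3}$ with the $\mathcal N=2$ centre-of-mass multiplet removed. At $\epsilon=0$ the coefficient of the two-body term is $(-1)^{s+1}s$.

Every half-BPS charge carries one multiplet, for which $\omega=-\epsilon^6+\dots$. Therefore
$$\bar\omega(\gamma,\epsilon)=-\epsilon^6\sum_{d\mid\gamma}d^{\,6-2}+\dots=-\epsilon^6\,\sigma_4(\gamma)+\dots$$
The index $-B_{14}$ is the coefficient of $\epsilon^{12}$, so only the two-body term contributes. Wall-crossing thus predicts
$$\Omega(Q,\ell)=s\;\sigma_4(\gamma_1)\,\sigma_4(\gamma_2).\tag{27}$$

Now compare this with (4). For $\Delta<0$ only a term containing $c(-1)$ can contribute. It is present exactly when $s$, $j$ and $Q^\#/s$ are integral, which is when the $\gamma_i$ are integral. With $G_0=\gcd(s,Q,Q^\#/s)$, it equals $s\,\sigma_4\big(G_0,\,j(j+1)\big)$. From (26) we read off
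$$\gcd(\gamma_1)=\gcd(G_0,\,j+1),\qquad\gcd(\gamma_2)=\gcd(G_0,\,j).$$
These two numbers are coprime and $\sigma_4$ is multiplicative. So (4) agrees with (27) for every charge with $\Delta<0$.

The entry 34 in the table is an example, and it can also be seen in M-theory. On a principally polarized $T^6$, two translates of the theta divisor meet in a genus seven curve of class $(2,2,2)$. A membrane on this curve has maximal spin $\ell=6$. These curves are parametrized by the Hilbert scheme of two points on $T^6$. With $f(\epsilon)=(2\sinh\frac\epsilon2)^6$, the signed Poincaré polynomial of that space is
$$\tfrac12\big(f(\epsilon)^2+f(2\epsilon)\big)+2\cosh\epsilon\;f(\epsilon)=(32+2)\,\epsilon^6+\dots$$

For $\Delta>0$ the index does not jump [17], and (25) becomes a new result. Every primitive dyon charge is $E_{7(7)}(\mathbb Z)$ equivalent to one of the form (25) [20]. To write the answer invariantly we follow [5]. Let $\psi$ be the gcd of the quadratic covariant of $\Gamma$ in the $\mathbf{133}$, let $\tilde\Gamma$ be its cubic covariant in the $\mathbf{56}$, and put $\chi=\frac12\gcd(\Gamma\wedge\tilde\Gamma)$. For the charge (25),
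$$\tilde\Gamma-\ell\,\Gamma=2\,(0,\;Q^\#,\;\ell Q,\;\ell^2-I_3),\qquad\psi=\gcd(Q,\ell),\qquad\chi=\gcd(Q^\#,\,\ell Q,\,\ell^2).$$
Thus $\ell$ is invariantly defined modulo $2\chi$ by the congruence $\tilde\Gamma\equiv\ell\,\Gamma$. For $s\mid\ell$ the lists $(s,Q,Q^\#/s)$ and $(s,\psi,\chi/s)$ are integral together and have the same gcd. Hence
$$-B_{14}(\Gamma)=(-1)^{\ell+1}\sum_{s\mid(\ell,\chi)}s\;\sigma_4\Big(s,\;\psi,\;\frac\chi s,\;\frac{\Delta+\ell^2}{4s^2}\Big)\;c\Big(\frac\Delta{s^2}\Big).\tag{28}$$

Under $\ell\to\ell+2\chi$ at fixed $\Delta$, the last argument of $\sigma_4$ changes by a multiple of $\chi/s$. So (28) is $E_{7(7)}(\mathbb Z)$ invariant, although only $E_{6(6)}(\mathbb Z)$ was imposed. It covers all primitive dyons with $\Delta>0$. For $\psi=1$ it reduces to Sen's formula [5], which was restricted to that case.

## 9. Nature of the threshold states

The long string picture of [1] survives at threshold with one modification. The oscillators still form a single string that covers the torus $Nk$ times. When the covering shares a factor $h$ with $N$ and $k$, however, the instanton positions and the Wilson lines no longer decouple, and their two Narain sums are replaced by $F_h$.

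The exponent in $\sigma_4$ has appeared in two independent ways. On the world-sheet it is fixed by the modular weight of the lattice $\Gamma^{4,4}$. In space-time it is fixed by the fermion zero modes of identical particles. This agreement is our main evidence that assumption (iii) holds for the singular sigma model. It would be valuable to obtain $F_h$ by quantizing that model directly. The four-dimensional charges that are themselves non-primitive also remain to be treated, since they require a Taub-NUT charge greater than one.

## Appendix: Modular properties of $F_h$

We use the conventions of [21], extended to lattices of indefinite signature. Let $F(\tau,u)$ have weight $(p,\bar p)$ and index $\kappa$. For a real matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $\nu>0$, put $J=c\tau+d$ and
$$(F|M)(\tau,u)=J^{-p}\bar J^{-\bar p}\;\mathrm e\Big(-\frac{\kappa\nu c}2\Big(\frac{u_L^2}J-\frac{u_R^2}{\bar J}\Big)\Big)\;F\Big(\frac{a\tau+b}J,\,\frac{\nu u_L}J,\,\frac{\nu u_R}{\bar J}\Big).\tag{A.1}$$
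For the variable $z$ one replaces $u_L^2/2$ by $z^2$ and omits $u_R$. With several elliptic variables, each contributes its own exponential factor. We assign to $F|M$ the index $\kappa\nu$, and then $(F|M)|M'=F|MM'$.

A Jacobi form is a function invariant under $SL(2,\mathbb Z)$. For any even self-dual lattice of signature $(4,4)$, the Narain sum $\sum_x\mathcal E_x(\tau,u)$ is a Jacobi form of weight $(2,2)$ and index one. This holds for every splitting into left- and right-movers.

We will show that for each fixed $y$, the sum over $x$ in (13) is a Jacobi form of weight $(2,2)$ and index $h$. The statement with $x$ and $y$ interchanged then follows from $\overline{xy}=\bar y\,\bar x$.

By triality, $Spin(4,4;\mathbb Z)$ acts on $x$, $y$ and $xy$ by automorphisms of the lattice, and so preserves the coefficient in (13). It can rotate any lattice vector into a given hyperbolic plane. We may therefore assume that $y=y_1e_1+y_2e_2$, where $y_i\in\mathbb Z$ and $e_1,e_2$ are the two diagonal idempotents of $\mathbb O$. The lattice splits into two dual null sublattices, $\mathbb O=\mathbb Oe_1\oplus\mathbb Oe_2$. For $x=x_1+x_2$ in this splitting,
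$$\mathrm n(x)=x_1\cdot x_2,\qquad\mathrm n(y)=y_1y_2,\qquad xy=y_1x_1+y_2x_2 .$$

The sum vanishes unless $h$ divides $y_1y_2$. In that case we factorize as in (15),
$$\begin{pmatrix}h&y_2\\y_1&y_1y_2/h\end{pmatrix}=g\begin{pmatrix}\alpha_1\\\beta_1\end{pmatrix}(\alpha_2,\;\beta_2),\qquad\gcd(\alpha_i,\beta_i)=1,\qquad\alpha_i>0 .$$
Since $y_i/h=\beta_i/\alpha_i$, integrality of $xy/h$ requires $x_i=\alpha_ix_i'$ with $x'\in\mathbb O$. The coefficient in (13) then reduces to
$$\sigma_3\big(g,\;x',\;\mathrm n(x')/g\big).\tag{A.2}$$

The allowed vectors $x$ form a lattice $\Lambda$ that is $\sqrt{\alpha_1\alpha_2}$ times an even self-dual lattice. So
$$\theta(\tau,u)=\sum_{x\in\Lambda}\mathcal E_x\Big(\frac{\tau}{\alpha_1\alpha_2},u\Big)$$
is a Jacobi form of weight $(2,2)$ and index $\alpha_1\alpha_2$. Its Hecke transform
$$g^3\sum_{\det M=g}\theta|M=g^3\sum_{ad=g}\;\sum_{b\bmod d}d^{-4}\;\theta\Big(\frac{a\tau+b}d,\,au\Big)\tag{A.3}$$
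is a Jacobi form of the same weight and of index $g\alpha_1\alpha_2=h$.

After the sum over $b$, the term labelled by $a$ in (A.3) contributes $a^3\,\mathcal E_x(\tau/h,u)$ for each $x\in\Lambda$ such that $a$ divides both $x'$ and $\mathrm n(x')/g$. Summing over $a\mid g$ gives (A.2). Hence (A.3) equals the sum over $x$ in (13), which completes the proof.

## References

[1] R. Dijkgraaf, E. Verlinde and H. Verlinde, *5D black holes and matrix strings*, hep-th/9704018.

[2] A. Strominger and C. Vafa, *Microscopic origin of the Bekenstein-Hawking entropy*, hep-th/9601029.

[3] J. Maldacena, G. Moore and A. Strominger, *Counting BPS blackholes in toroidal type II string theory*, hep-th/9903163.

[4] B. Pioline, *BPS black hole degeneracies and minimal automorphic representations*, hep-th/0506228.

[5] A. Sen, *U-duality invariant dyon spectrum in type II on $T^6$*, arXiv:0804.0651; *Arithmetic of $\mathcal N=8$ black holes*, arXiv:0908.0039.

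[6] J. Gomes, *U-duality invariant quantum entropy from sums of Kloosterman sums*, arXiv:1709.06579.

[7] S. Banerjee, A. Sen and Y. K. Srivastava, arXiv:0802.1556; A. Dabholkar, J. Gomes and S. Murthy, arXiv:0803.2692.

[8] C. Vafa and E. Witten, *A strong coupling test of S-duality*, hep-th/9408074.

[9] J. Bryan, G. Oberdieck, R. Pandharipande and Q. Yin, *Curve counting on abelian surfaces and threefolds*, arXiv:1506.00841, section 7.6.

[10] D. Kazhdan and A. Polishchuk, *Minimal representations: spherical vectors and automorphic functionals*, math/0209315.

[11] H. H. Kim and T. Yamauchi, *Cusp forms for exceptional group of type $E_7$*, arXiv:1412.5549.

[12] S. Krutelevich, *On a canonical form of a $3\times3$ Hermitian matrix over the ring of integral split octonions*, J. Algebra 253 (2002) 276.

[13] P. Yi, hep-th/9704098; S. Sethi and M. Stern, hep-th/9705046; M. B. Green and M. Gutperle, hep-th/9711107.

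[14] B. Haghighat, A. Iqbal, C. Kozçaz, G. Lockhart and C. Vafa, arXiv:1305.6322; M.-x. Huang, S. Katz and A. Klemm, arXiv:1501.04891.

[15] A. O. L. Atkin and J. Lehner, *Hecke operators on $\Gamma_0(m)$*, Math. Ann. 185 (1970) 134.

[16] D. Gaiotto, A. Strominger and X. Yin, hep-th/0503217; D. Shih, A. Strominger and X. Yin, hep-th/0506151.

[17] A. Sen, *$\mathcal N=8$ dyon partition function and walls of marginal stability*, arXiv:0803.1014.

[18] J. Manschot, B. Pioline and A. Sen, *Wall-crossing from Boltzmann black hole halos*, arXiv:1011.1258.

[19] A. Sen, *Wall crossing formula for $\mathcal N=4$ dyons: a macroscopic derivation*, arXiv:0803.3857.

[20] S. Krutelevich, *Jordan algebras, exceptional groups, and Bhargava composition*, J. Algebra 314 (2007) 924.

[21] M. Eichler and D. Zagier, *The Theory of Jacobi Forms*, Birkhäuser, 1985.
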